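\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\DTCS}{\operatorname{DTCS}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1.}}\ }
\newcommand{\topic}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\title[Envelopes of the height of critical beta-splitting trees]{The Almost-Sure Envelopes of the Height of Critical Beta-Splitting Trees}
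\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_n^*$ be the height of the discrete-time critical beta-splitting tree with $n$ leaves, grown one leaf at a time. Ma proved that $L_n^*\sim C_{\rm ht}(\log n)^2$ almost surely. We determine both almost-sure envelopes of this sequence. With explicit constants, put
\[
\Xi_n=\kappa_*\,\frac{L_n^*-C_{\rm ht}(\log n)^2+C_{\rm Ai}(\log n)^{4/3}}{\log n}.
\]
For nondecreasing $\varphi$, almost surely, $\Xi_n\ge\varphi(\log n)$ infinitely often if and only if $\int^\infty y^{-5/6}e^{-\varphi(y)}\dif y=\infty$. Moreover $\liminf(\Xi_n+\log\log\log n)=\log(6c_*Z)$ almost surely, where $Z$ is the limit of a derivative martingale and $c_*$ is a constant.
\end{abstract}

\maketitle

\section{Introduction}

In the critical beta-splitting tree $\DTCS(n)$ of Aldous~\cite{Aldous}, the label set $[n]$ is split recursively until only singletons remain. A clade with $j\ge2$ labels passes $i$ uniformly chosen labels to its left child, and the others to its right child, with probability
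\[
q(j,i)=\frac1{2h_{j-1}}\,\frac{j}{i(j-i)},\qquad 1\le i<j,\qquad h_j=1+\tfrac12+\dots+\tfrac1j .
\]
Let $L_n^*$ be the largest depth of a leaf. The trees are consistent under deletion of labels~\cite{AJ3}, and we always couple them so that $\DTCS(n)$ is the restriction of $\DTCS(n+1)$ to $[n]$. Then $(L_n^*)$ is a single nondecreasing random sequence. We find how far it swings in each direction.

Let $\psi$ be the digamma function, $\gamma$ Euler's constant and $\kappa=\psi+\gamma$. Let $\theta_*>1$ solve $\theta\psi'(\theta)=\kappa(\theta)$, and put $v=\psi'(\theta_*)$, $\kappa_*=\theta_*v$ and $\sigma^2=-\psi''(\theta_*)$. Answering a question of Aldous and Janson~\cite{AJ2}, Ma~\cite[Theorem~1.1]{Ma} proved that
\begin{equation}\label{eq:Ma}
L_n^*/(\log n)^2\longrightarrow C_{\rm ht}:=1/(2v)
\end{equation}
almost surely and in $L^p$. Let $-a$ be the largest zero of the Airy function $\Ai$, and set
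\[
C_{\rm Ai}=\frac{3a}{4v}\Bigl(\frac{\sigma^2}{2\kappa_*}\Bigr)^{1/3},\qquad
m(y)=C_{\rm ht}y^2-C_{\rm Ai}y^{4/3},\qquad
\Xi_n=\kappa_*\frac{L_n^*-m(\log n)}{\log n}.
\]
Finally, let $Z\in(0,\infty)$ be the limit of the derivative martingale \eqref{eq:mart} of the fragmentation that underlies the trees.

\begin{theorem}\label{thm:main}
\textup{(i)} For every nondecreasing $\varphi:[1,\infty)\to\R$,
\[
\P\bigl(\Xi_n\ge\varphi(\log n)\text{ infinitely often}\bigr)=
\begin{cases}0&\text{if }\int_1^\infty y^{-5/6}e^{-\varphi(y)}\dif y<\infty,\\
1&\text{otherwise.}\end{cases}
\]
\textup{(ii)} With the constant $c_*\in(0,\infty)$ of Proposition~\ref{prop:tail}, almost surely
\[
\liminf_{n\to\infty}\,(\Xi_n+\log\log\log n)=\log(6c_*Z).
\]
\end{theorem}

Numerically, $\theta_*\approx2.41$, $\kappa_*\approx1.235$ and $C_{\rm Ai}\approx1.61$. The theorem implies that almost surely
\[
\limsup_{n\to\infty}\frac{\Xi_n-\frac16\log\log n}{\log\log\log n}=1,\qquad
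\liminf_{n\to\infty}\frac{\Xi_n}{\log\log\log n}=-1 .
\]
In particular, the strong law \eqref{eq:Ma} improves to
\[
L_n^*=C_{\rm ht}(\log n)^2-C_{\rm Ai}(\log n)^{4/3}+O(\log n\log\log n),
\]
and the order of this error is attained. This decides between the two alternatives of \cite[Open Problem~1.2]{Ma}, where the exponent $4/3$ was proposed. The main content of the theorem lies below that scale. The exponent $5/6$ in (i) and the factor $6$ in (ii) come from the dependence between the trees of different sizes, and cannot be read off from the law of $L_n^*$ for each $n$.

\subsection{Related works}
Aldous and Pittel~\cite{AP} found the order $(\log n)^2$ of the height. The closest earlier work is~\cite{Ma}. From it we take the idea of comparing a depth with an integrated splitting rate, and that of comparing label counts with masses on all intervals at once. The height of the continuous-time tree is a different quantity, of order $\log n$; see~\cite{CMS,Ma2}.

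Our problem resembles that of a branching random walk with decreasing variance. There a correction of order $T^{1/3}$ at time $T$ was found by Fang and Zeitouni~\cite{FZ}. Its Airy constant was identified by Nolen, Roquejoffre and Ryzhik~\cite{NRR}, Maillard and Zeitouni~\cite{MZ} and Mallein~\cite{Mallein}. These results concern one horizon at a time, and we do not apply them. Our comparison functions are, however, in the spirit of the Fisher--KPP methods of~\cite{NRR}, and we follow~\cite{MZ} in combining tail estimates with a conditioning at an early time.

For homogeneous branching random walks, almost-sure fluctuations of the extreme position were discovered by Hu and Shi~\cite{HS}. Hu~\cite{Hu1,Hu2} proved an integral test and a law of the iterated logarithm. Roberts~\cite{Roberts} treated the height of the growing binary search tree.

\subsection{Roadmap of the proof}
Write $y=\log n$, and let $e^{-X(t)}$ be the mass at time $t$ along a lineage of the fragmentation. The depth of the lineage is close to the area $\int(y-X(t))_+\dif t$.

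\topic{The window $y^{5/6}$}
At time $t$ the lineage lags behind the target $m(y)$ by
\[
m(y)-\int_0^t(y-X(s))\dif s-m(y-X(t)).
\]
As a function of $y$ the quadratic terms cancel, and the Airy term leaves a curvature of order $y^{-2/3}$ when $X(t)\approx y/2$. Near its minimum the lag therefore changes by $y$ over a window of length $y^{5/6}$. There are about $T^{1/6}$ such windows in $[T,2T]$. In Section~\ref{sec:area}, the upper bound on the curvature gives a maximal inequality, and the lower bound gives a two-point estimate.

\topic{The envelopes}
In Section~\ref{sec:tail} we prove $\P(\Xi_n\ge x)\sim c_*xe^{-x}$ from the exact recursion for the height. In Section~\ref{sec:proof} we condition on the fragmentation at an early time. Each window then exceeds a high level $K$ with probability of order $Ze^{-K}$, and falls below $-K$ with probability about $\exp(-c_*Ze^K)$. Different windows are nearly independent, and counting them gives both parts of the theorem.

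\subsection{Further questions}
We have no closed form for $c_*$, which is defined through a travelling wave. We also do not decide whether $\Xi_n+\log\log\log n$ falls strictly below its lower limit infinitely often. Finally, does $s\mapsto\Xi_{\lfloor\exp(y+sy^{5/6})\rfloor}$ converge to a stationary process as $y\to\infty$?

\section{Fragmentation representation}

From now on $\theta=\theta_*$. The function $s\psi'(s)-\kappa(s)$ is decreasing, positive at $2$ and negative at $5/2$. Hence $2<\theta<5/2$ and $v<1$. The letters $c,C$ denote positive constants that may change from line to line. When sample sizes $n,n'$ are in play, $y=\log n$ and $y'=\log n'$. Put
\[
m(y;x)=m(y)+xy/\kappa_*,\qquad\text{so that}\qquad\{\Xi_n\ge x\}=\{L_n^*\ge m(y;x)\}.
\]

\subsection{Interval fragmentation}
We recall the construction of \cite[Section~4]{AJ3}, in the form given in \cite[Section~2]{Ma}. Consider the homogeneous fragmentation of $(0,1)$, without erosion, in which each interval is cut at relative position $s$ at rate $\dif s/(2s(1-s))$. Let $U_1,U_2,\dots$ be independent uniform points. Grouping the labels $i\le n$ according to the fragment that contains $U_i$ produces all the trees $\DTCS(n)$, in the above coupling. Given $\DTCS(n)$, an internal clade $\mathsf C$ lives for a time $E_{\mathsf C}/h_{|\mathsf C|-1}$, where the $E_{\mathsf C}$ are independent standard exponentials. In particular two labels separate at rate one, so
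\begin{equation}\label{eq:isolate}
\P(\text{two labels of $[n]$ share a fragment at time }t)\le n^2e^{-t}.
\end{equation}
Let $\G_t$ be generated by the fragmentation up to time $t$ and by the fragments containing the points $U_i$ at that time. Given $\G_t$, the fragments at time $t$ with their sample points are, after rescaling, independent copies of the whole system.

Write $X_I=-\log|I|$. Let $X_u(t)=X_I$ if $u$ lies in the fragment $I$ at time $t$, and $X_u(t)=\infty$ if it lies in none. The process $X=X_{U_1}$ is a driftless subordinator that jumps by $-\log s$ at rate $\dif s/(1-s)$, $0<s<1$. Its Laplace exponent is $\kappa(\cdot+1)$. Let $\Phi\ge0$ be a functional of the path up to time $t$. Let $\tau_u$ be a time determined by the path of $X_u$ on $[0,\tau_u]$, with $X_u(\tau_u)<\infty$ when $\tau_u<\infty$. Integration over $u$ gives
\begin{equation}\label{eq:mto}
\E\sum_{I\text{ at time }t}\Phi(I)=\E[e^{X(t)}\Phi],\qquad
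\P(\exists u:\tau_u<\infty)\le\E[e^{X(\tau)};\tau<\infty].
\end{equation}

\subsection{Depths versus areas}
Let $N_n(I)$ be the number of $i\le n$ with $U_i\in I$. Let $G_n$ be the event that
\[
\bigl|N_n(I)-n|I|\bigr|\le C\bigl(\sqrt{n|I|y}+y\bigr)\quad\text{for every interval }I\subset(0,1).
\]
For large $C$, Bernstein's inequality and a union bound over the intervals with endpoints in $n^{-1}\mathbb Z$ give $\P(G_n^c)=O(n^{-2})$; compare \cite[Lemma~2.4]{Ma}. There is $C_0$ such that, on $G_n$, $N_n(I)\ge C_0y$ implies $N_n(I)\le4n|I|$ and hence $h_{N_n(I)-1}\le y+3-X_I$. So on $G_n$, for $i\le n$ and $t\le\infty$,
\begin{equation}\label{eq:clock}
\sum E_{\mathsf C}\le\int_0^t(y+3-X_{U_i}(s))_+\dif s ,
\end{equation}
where the sum is over the clades $\mathsf C\ni i$ with $|\mathsf C|\ge C_0y$ that have split by time $t$. Define
\[
F_u(y)=\int_0^\infty(y-X_u(t))_+\dif t,\qquad F(y)=\sup_uF_u(y),\qquad F_n^*=F_{U_{i_n}}(y+3),
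\]
where $i_n$ is the smallest label of maximal depth in $\DTCS(n)$.

\begin{lemma}\label{lem:transfer}
There is $C_1$ such that for large $n$, $|x|\le\sqrt y$ and $0\le\lambda\le\sqrt y$, on $\{\Xi_n\ge x\}$,
\[
\P\bigl(G_n\cap\{F_n^*<m(y+3;x-\lambda-C_1)\}\bigm|\DTCS(n)\bigr)\le e^{-c\lambda^2}.
\]
\end{lemma}

\begin{proof}
The ancestors of $i_n$ have distinct sizes, so at least $j=\lceil m(y;x)-C_0y\rceil\asymp y^2$ of them appear in \eqref{eq:clock} with $t=\infty$. A sum of $j$ standard exponentials is below $j-s$ with probability at most $e^{-s^2/(2j)}$. Take $s=\lambda y/\kappa_*$ and use $m(y+3)=m(y)+O(y)$.
\end{proof}

\subsection{The derivative martingale and the travelling wave}
For a fragment $I$ at time $t$ put $V_I=\theta X_I-\kappa_*t$, and let
\begin{equation}\label{eq:mart}
W_t=\sum_Ie^{-V_I},\qquad Z_t=\sum_IV_Ie^{-V_I}.
\end{equation}
These are martingales. By Bertoin and Rouault~\cite{BR} (see \cite[Theorem~2]{BHK}), $Z_t$ converges almost surely to a limit $Z\in(0,\infty)$.

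Let $\T=\{t_1,t_2,\dots\}$, where $t_1=128$ and $t_{j+1}=\lfloor t_j^{8/7}\rfloor$. Call a fragment at time $t$ \emph{regular} if $V_I\le t^{0.55}$, and \emph{central} if $t^{0.45}\le V_I\le t^{0.55}$. Let $Z_t^\circ$ be the contribution of the central fragments to $Z_t$.

\begin{lemma}\label{lem:mart}
For every $p$, $\E\sum_{I\text{ not regular}}V_Ie^{-V_I}=O(t^{-p})$ for $t\in\T$. Almost surely, as $t\to\infty$ in $\T$, we have $t^{0.45}W_t\to0$ and $Z_t^\circ\to Z$, and eventually $\min_IV_I\ge0.45\log t$.
\end{lemma}

\begin{proof}
By \eqref{eq:mto}, under the weights $e^{-V_I}$ the values of $V$ along a lineage at integer times form a random walk $S$. Its steps are centred, are at least $-\kappa_*$, and have an exponential moment. The first expectation is $\E[S_t;S_t>t^{0.55}]=O(t^{-p})$.

Let $\mathcal E_\alpha$ be the event that $V\ge-\alpha$ for all fragments at all integer times. The maximal inequality for $W$ gives $\P(\mathcal E_\alpha^c)\le e^{-\alpha}$. Also $\E[W_t;\mathcal E_\alpha]\le\P(\min_{j\le t}S_j\ge-\alpha)=O_\alpha(t^{-1/2})$. Since $\sum_{t\in\T}t^{-0.05}<\infty$, we get $t^{0.45}W_t\to0$. The other claims follow.
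\end{proof}

The measure $\Pi(\mathrm d\xi)=e^{-\theta\xi}(1-e^{-\xi})^{-1}\dif\xi$ on $(0,\infty)$ has first moment $v$ and second moment $\sigma^2$. Put $\mathcal Lf(d)=\int[f(d+\xi)-f(d)-\xi f'(d)]\,\Pi(\mathrm d\xi)$. Since $\kappa(\theta)=\theta v$, a function $\omega(d)=e^{-\theta d}\phi(d)$ satisfies
\begin{equation}\label{eq:tilt}
\int_0^1\bigl[s^{-1}\omega(d-\log s)-\omega(d)\bigr]\frac{\dif s}{1-s}-v\omega'(d)=e^{-\theta d}\mathcal L\phi(d).
\end{equation}
From now on $\omega(d)=1-\E\exp(-Ze^{-\theta d})$ and $\phi(d)=e^{\theta d}\omega(d)$. Then $\omega$ decreases strictly from $1$ to $0$, $|\omega'|\le\theta\omega$, and $\omega'(-\infty)=0$. By \cite[Theorem~1]{BHK}, $1-\omega$ solves the travelling wave equation of the fragmentation with speed $v$. In view of \eqref{eq:tilt}, that equation reads
\[
\mathcal L\phi(d)=Q(d):=e^{\theta d}\int_0^1\frac{\omega(d-\log s)\,\omega(d-\log(1-s))}{2s(1-s)}\dif s .
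\]

\begin{lemma}\label{lem:wave}
We have $\phi(d)=\alpha_1d+\alpha_0+\varrho(d)$ with $\alpha_1>0$, where $\varrho,\varrho',\varrho''$ and $Q$ are $O(e^{-d})$ as $d\to\infty$.
\end{lemma}

\begin{proof}
Fatou's lemma and optional stopping for $S$ give $\E[Z;\mathcal E_\alpha]\le\alpha+\kappa_*$. Taking $\alpha=\theta d$ yields $\omega(d)\le C(1+d)e^{-\theta d}$ for $d\ge0$. Hence $\omega\le Ce^{-2d}$ and $Q+|Q'|\le Ce^{-(4-\theta)d}$ on $\R$.

Let $\xi_1,\xi_2,\dots$ be independent with density $\Pi((s,\infty))/v$ on $s>0$. The wave equation says that $\phi'(d)=\E\phi'(d+\xi_1)-Q(d)/v$. Put $\Theta(d)=v^{-1}\sum_{j\ge0}\E Q(d+\xi_1+\dots+\xi_j)$, so that $\Theta+|\Theta'|\le Ce^{-(4-\theta)d}$. Since $\phi'\ge0$, the function $\phi'+\Theta$ is a positive continuous solution of $f(d)=\E f(d+\xi_1)$. By the theorem of Choquet and Deny~\cite{CD}, it is a mixture of exponentials $e^{\lambda d}$ with $\E e^{\lambda\xi_1}=1$. As $\xi_1>0$, it is a constant $\alpha_1>0$. Now integrate.
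\end{proof}

\section{Barrier estimates for the area}\label{sec:area}

\subsection{A test function}
Put $\ell=\ell(r)=(\sigma^2r/(2\kappa_*))^{1/3}$ and $m_\beta(r)=m(r)+\beta r/v$. Then
\[
vm_\beta'(r)=r-a\ell+\beta,\qquad m''(r)=1/v-\tfrac49C_{\rm Ai}r^{-2/3}.
\]
Think of $k$ as the depth still to be gained and of $z$ as the logarithm of a clade size. Given $\beta$, we describe $(k,z)$ by the coordinates
\[
k=m_\beta(r),\qquad d=r-z,\qquad w=d/\ell .
\]
They are used only for large $r$ with $|\beta|\le\ell$, where $m_\beta$ is increasing. Uniformly for $|x|\le y^{2/5}$,
\begin{equation}\label{eq:start}
(k,z)=(m_\beta(y)+xy/\kappa_*,\,y)\quad\Longrightarrow\quad\theta d=x+o(1).
\end{equation}
Note that $m(y;x)=m_\beta(y)+(x-\theta\beta)y/\kappa_*$. Define
\[
\mathcal JH(k,z)=\int_0^1\bigl[s^{-1}H(k,z+\log s)-H(k,z)\bigr]\frac{\dif s}{1-s},\qquad
\mathcal AH=\mathcal JH-z\,\partial_kH .
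\]
If $H=e^{-\theta d}f(r,d)$, then \eqref{eq:tilt} gives $\mathcal AH=e^{-\theta d}\mathcal Bf$, where
\[
\mathcal Bf=\mathcal Lf+b\,(\partial_df-\theta f)-(v-b)\,\partial_rf,\qquad b=v-z/m_\beta'(r).
\]
Put $\mu=\kappa_*\ell/r=\sigma^2/(2\ell^2)$. For $-\ell\le d\le r$ we have $0\le v-b\le2$ and
\[
\theta b=\mu\,(w-a+\beta/\ell)\,(1+O(\ell^{-2})).
\]

Let $g(w)=\Ai(w-a)/\Ai'(-a)$. Then $g(0)=0$, $g'(0)=1$, $g>0$ on $(0,\infty)$ and $g''=(w-a)g$. All derivatives of $g$ decay faster than exponentially at $+\infty$. Expand $\mathcal L$ by Taylor's formula. In $\mathcal B[\ell g(w)]$ the leading terms $\mu\ell g''$ and $-\mu\ell(w-a)g$ cancel, and what remains is
\begin{equation}\label{eq:B1}
\mathcal B[\ell g(w)]=\mu\bigl[-\beta g+R+O((1+|\beta|)/\ell)\bigr],
\end{equation}
where
\[
R=\frac{\int\xi^3\,\Pi(\mathrm d\xi)}{3\sigma^2}\,g'''+\frac{(w-a)g'}{\theta}-\frac{g-wg'}{3\theta}\in\operatorname{span}\{g,g',wg'\}.
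\]
Likewise, if $G$ and its first three derivatives are bounded on $[-1,\infty)$, then
\begin{equation}\label{eq:B2}
\mathcal B[G(w)]=\mu\bigl[G''-(w-a+\beta/\ell)G+O((1+|w|)/\ell)\bigr].
\end{equation}
Let $\chi(s)=1-e^{-s}$. The function $e^{-w}+(w-a-1)\chi(w)$ exceeds $(1+w)/2$ for small and for large $w\ge0$, and $g$ is bounded below in between. So for large $r$ and $0\le d\le r$,
\begin{equation}\label{eq:B3}
\mathcal B[\chi(w)]\le\mu\bigl[Cg(w)-(1+w)/4\bigr].
\end{equation}

\begin{lemma}\label{lem:test}
For every $A\ge1$ there are $M,\beta_0\ge1$ and $r_0$ with $\ell(r_0)\ge M+\beta_0$ such that
\[
H_\beta=e^{-\theta d}f_\beta,\qquad f_\beta=(\beta_0/\beta)\,\ell g(w)+M\chi(w)+\chi(d),
\]
satisfies $\mathcal AH_\beta\le-e^{-\theta d}\bigl(ce^{-d}+A(\ell+d)/r\bigr)$ whenever $r\ge r_0$, $0\le d\le r$ and $\beta_0\le\beta\le\ell$.
\end{lemma}

\begin{proof}
We have $\mathcal L\chi(d)=-ce^{-d}$ with $c=\int(e^{-\xi}-1+\xi)\,\Pi(\mathrm d\xi)>0$. Also $be^{-d}\le C\mu$ and $b\ge-C\mu$. Hence $\mathcal B[\chi(d)]\le-ce^{-d}+C\mu$. Together with \eqref{eq:B1} and \eqref{eq:B3},
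\[
\mathcal Bf_\beta\le-ce^{-d}+\mu\bigl[(CM-\beta_0)g+C-M(1+w)/4\bigr].
\]
Since $\mu(1+w)=\kappa_*(\ell+d)/r$, it suffices to choose $M$, then $\beta_0$, then $r_0$ large.
\end{proof}

We have $f_\beta\le C\ell$ with $C$ independent of $A$. We fix $A$ large enough to absorb the error terms $C\ell/r$, with $C$ independent of $A$, that arise in Lemma~\ref{lem:green} and in \eqref{eq:Dsuper}. For $d\ge1$ we then have $\frac12\le f_\beta\le C(1+d/\beta)$.

Start from a point $(k,y)$ with $y\ge0$ and $d>r_0$. Along each lineage put
\[
z_t=y-X_u(t),\qquad k_t=k-\int_0^t(z_s)_+\dif s,
\]
with coordinates $(r_t,d_t)$. The lineage \emph{stops} at the first time $\tau$ at which $z_\tau\ge0$ and $d_\tau\le r_0$. As $d_t$ has only upward jumps, $d_\tau=r_0$. A fragment at time $t$ is \emph{active} if $t<\tau$ and $z_t\ge0$.

\begin{lemma}\label{lem:green}
Let $\beta\ge\beta_0$ and $t_{\max}\le\infty$. Suppose that $\beta\le\ell(r_t)$ for active fragments up to time $t_{\max}$; this is automatic if $\beta=\beta_0$. For $p\in\{0,2\}$, the process $e^{X(t)}r_t^{-p}H_\beta(k_t,z_t)\mathbf 1_{\{z_t\ge0\}}$, stopped at $\tau\wedge t_{\max}$, is a supermartingale. Moreover,
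\[
\P(\text{a lineage stops by }t_{\max})+\int_0^{t_{\max}}\E\sum_{I\text{ active}}e^{-\theta d_t}\Bigl(e^{-d_t}+\frac{1+d_t}{r_t}\Bigr)\dif t\le CH_\beta(k,y).
\]
\end{lemma}

\begin{proof}
While the lineage is active, the compensator of $e^{X(t)}H(k_t,z_t)$ is $\int e^X\mathcal AH\dif t$. The function $H_\beta$ is nonnegative at the exit point, so killing on $\{z<0\}$ only decreases the process. The factor $r^{-2}$ adds the term $2zH_\beta/(rm_\beta')\le Ce^{-\theta d}\ell/r$ to $\mathcal AH_\beta$, which Lemma~\ref{lem:test} absorbs. This proves the first claim. For the second, take $p=0$, use $H_\beta\ge c$ at time $\tau$, and apply Fatou's lemma and \eqref{eq:mto}.
\end{proof}

If $\beta=\beta_0$ and $F(y)\ge k$, then $k_t$ falls below $m_\beta(r_0)>0$ along some lineage, which must therefore stop. Since $m(r)\ge m_{\beta_0}(r-C)$, and $F(z)=0$ for $z\le0$, we obtain for all $z\in\R$ and $r\ge r_0$
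\begin{equation}\label{eq:one}
\P(F(z)\ge m(r))\le C(1+d_+)e^{-\theta d_+}\le Ce^{-2d_+},\qquad d=r-z.
\end{equation}
In particular $\P(F(y)\ge m(y;x))\le Cxe^{-x}$ for large $y$ and $1\le x\le y^{1/3}$.

\subsection{A maximal inequality}
We now integrate the supermartingales over $y$, as in the method of mixtures of Robbins and Siegmund~\cite{RS}.

\begin{proposition}\label{prop:max}
For large $T$ and $1\le x\le T^{1/3}$,
\[
\P\bigl(F(y)\ge m(y;x)\text{ for some }y\in[T,4T]\bigr)\le CT^{1/6}xe^{-x}.
\]
\end{proposition}

\begin{proof}
We may assume that $x$ is large. Take $\beta=\beta_0$, start from $(m(y;x),y)$ for each $y$, and indicate the dependence on $y$ by a superscript. Along a lineage put
\[
\Delta_t(y)=k_t^y-m_\beta(y-X(t)+r_0),\qquad y\in J_t=[T\vee X(t),4T].
\]
Let $\tau^*$ be the first time at which $\min_{J_t}\Delta_t\le0$. Then $\tau^*\le\tau^y$ for all $y$, and on the event in the statement $\tau^*$ is finite for some lineage. Since $\min_{J_t}\Delta_t+4Tt$ is nondecreasing in $t$, the minimum at time $\tau^*$ equals $0$. Let it be attained at $y_0$.

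Let $\pi$ be the measure $\delta_T+\delta_{4T}+T^{-5/6}\dif y$ on $[T,4T]$. We claim that at time $\tau^*$
\begin{equation}\label{eq:mix}
\int_J(T/r^y)^2H_\beta(k^y,z^y)\,\pi(\mathrm dy)\ge c .
\end{equation}
Put $\rho=y_0-X+r_0\le5T$. Suppose that $y\in J\cap[y_0,y_0+\rho]$ and $\Delta(y)\le C\rho$. Then $r_0\le d^y\le C'$ and $r^y\le C'\rho$, so the integrand is at least $c(T/\rho)^2$. If this applies to $y=T$ or $y=4T$, an atom of $\pi$ gives \eqref{eq:mix}. Otherwise there are two cases.

If $y_0$ is interior to $J$, then $\Delta'(y_0)=0$, and $\Delta''(y)=m''(y)-m''(y-X+r_0)\le C\rho^{-2/3}$ for $y\ge y_0$. The bound then applies on $[y_0,y_0+\rho^{5/6}]$, which contributes at least $c(T/\rho)^{7/6}$. If $y_0=X$, then $\rho=r_0$ and $\Delta'\le CT$. The bound then applies on $[y_0,y_0+1/T]$, which contributes at least $cT^{1/6}$. This proves \eqref{eq:mix}.

By Lemma~\ref{lem:green} with $p=2$, optional stopping and \eqref{eq:start},
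\[
\E[e^{X(\tau^*)};\tau^*<\infty]\le C\int H_\beta(m(y;x),y)\,\pi(\mathrm dy)\le CT^{1/6}xe^{-x}.
\]
Now apply \eqref{eq:mto}.
\end{proof}

\subsection{A two-point estimate}
For $y<y'$ put $\Lambda=\Lambda(y,y')=y^{1/3}(1-y/y')^2$.

\begin{proposition}\label{prop:two}
For large $y$, all $y'>y$ and $1\le x\le y^{1/3}$,
\[
\P\bigl(F(y)\ge m(y;x),\ F(y')\ge m(y';x)\bigr)\le Ce^{-x}(1+x/\Lambda).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:one} we may assume that $x$ and $\Lambda$ are large. Let $\bar y\in[y,2y]$ be the harmonic mean of $y$ and $y'$. Thus $\bar y=py+p'y'$ with $p+p'=1$ and $py=p'y'=\bar y/2$. Let $\eta$ be a small constant and $t_0=\lfloor\eta^2y\rfloor$. We consider only times $t\le2t_0$, and call a fragment \emph{heavy} if $X_I\le\eta y$.

\step1
For $\zeta\ge y$ let $k^\zeta_t$ be the process started from $(m(\zeta;x),\zeta)$. For a heavy fragment, $k_t^\zeta-m(\zeta)$ is affine in $\zeta$. For $0\le s\le\eta y$, the function $m(\zeta)-m(\zeta-s)$ is convex on $[y,\infty)$, with second derivative at least $csy^{-5/3}$ on $[y,2y]$. Also $p\ge\frac12$ and $\bar y-y\ge\frac12y(1-y/y')$. The gap in Jensen's inequality is therefore at least $c\Lambda s$. Take $\beta=c'\Lambda$ with $c'$ small, so that $\beta_0\le\beta\le\ell(y/2)$, and put $\bar k_t=k_t^{\bar y}+\beta\bar y/v$. We get
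\begin{equation}\label{eq:convex}
p\,[k_t^y-m(y-s)]+p'[k_t^{y'}-m(y'-s)]\ge\bar k_t-m_\beta(\bar y-s).
\end{equation}

For any fragment define $d,d',\bar d$ by
\[
k_t^y=m(y-X_I+d),\qquad k_t^{y'}=m(y'-X_I+d'),\qquad\bar k_t=m_\beta(\bar y-X_I+\bar d).
\]
The three arguments start at most $Cx$ above $y,y',\bar y$ respectively, and decrease at bounded speed. Hence Lemma~\ref{lem:green} applies to $(\bar k_0,\bar y)$ with $t_{\max}=2t_0$, and ``active'' refers to this process. Its bound is $CH_\beta(\bar k_0,\bar y)\le Ce^{-x}(1+x/\Lambda)$.

For a heavy active fragment we claim that
\begin{equation}\label{eq:dd}
d_++d'_+\ge\tfrac74\bar d,\qquad\text{and}\qquad\max(d,d')\ge\bar d\quad\text{if }t\ge t_0 .
\end{equation}
For the first inequality take $s=X_I$ in \eqref{eq:convex}. By the mean value theorem, the left side is at most $(1+\eta)(d_++d'_+)\bar y/(2v)$ and the right side is at least $(1-2\eta)\bar d\bar y/v$. For the second, note that $\bar k_t\le m_\beta(\bar y)$ when $t\ge t_0$. So $s=X_I-\bar d$ lies in $[0,\eta y]$, and for this $s$ the right side of \eqref{eq:convex} vanishes.

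\step2
Say that $I$ \emph{succeeds at $y$} if $\sup_{u\in I}F_u(y)\ge m(y;x)$, and similarly for $y'$. The conditional probabilities of these events are bounded by \eqref{eq:one} in terms of $d$ and $d'$. Fix $t^*\in[t_0,2t_0]$. Since $d,d'\ge X_I-Ct_0$, the probability that a non-heavy fragment at time $t^*$ succeeds at either level is at most
\[
Ce^{Ct_0}\,\E\sum_{X_I>\eta y}|I|^2\le Ce^{Ct_0-\eta y}\le Ce^{-x}.
\]
Discard this event, and the event that a lineage stops by time $2t_0$. Observe the fragmentation at time $0$ and at the times $t^*,t^*-1,\dots$. If both events in the statement occur, then one of the following happens.

(a) A heavy active fragment at time $t^*$ succeeds at both levels. By \eqref{eq:one} and \eqref{eq:dd}, a given fragment does so with conditional probability at most $C(1+\bar d)e^{-\theta\bar d}$.

(b) A heavy active fragment $I$ at an earlier observation time contains two distinct fragments at the next one, succeeding at $y$ and at $y'$ respectively. Each such fragment $J\subset I$ has $d_J\ge d_I+\log(|I|/|J|)-C$. So $\sum_Je^{-2d_J}\le Ce^{-2d_I}$, and likewise for $d'$. Distinct fragments evolve independently. Hence the conditional probability for a given $I$ is at most
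\[
\min(1,Ce^{-2d})\min(1,Ce^{-2d'})\le Ce^{-7\bar d/2}\le Ce^{-(\theta+1)\bar d}.
\]
The contribution of time $0$ is at most $Ce^{-x}$.

Sum over the fragments and average over $t^*\in[t_0,2t_0]$. Since $\bar y-X_I+\bar d\le Ct_0$, the remaining contributions of (a) and (b) are bounded by a constant times the integral in Lemma~\ref{lem:green}.
\end{proof}

\section{The tail of the height}\label{sec:tail}

Let $P_k(n)=\P(L_n^*\ge k)$ and $p\oplus p'=p+p'-pp'$. For $k\ge1$ and $n\ge2$,
\begin{equation}\label{eq:rec}
P_k(n)=\sum_{i<n}q(n,i)\,\bigl[P_{k-1}(i)\oplus P_{k-1}(n-i)\bigr].
\end{equation}
If $H(k,\log n)$ is substituted for $P_k(n)$, the right side minus the left side is $(\mathcal DH-\mathcal QH)/h_{n-1}$, where
\begin{align*}
\mathcal DH&=\sum_{i<n}\frac n{i(n-i)}H(k-1,\log i)-h_{n-1}H(k,\log n),\\
\mathcal QH&=\sum_{i<n}\frac n{2i(n-i)}H(k-1,\log i)H(k-1,\log(n-i)).
\end{align*}

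\begin{lemma}\label{lem:disc}
Fix $\alpha,\beta$ and $D\ge0$. Let $H=e^{-\theta d}(\alpha\ell g(w)+\tilde f(r,d))$, where $\tilde f$ and its partial derivatives up to order two are bounded on $\{d\ge-D-1\}$. Then at $z=\log n$, for large $r$, $d\ge-D$ and $n\ge r^{3/2}$,
\[
\mathcal DH=\mathcal AH+e^{-\theta d}\bigl[\alpha(\gamma-\kappa_*/2)\mu g(w)+O(1/r)\bigr].
\]
\end{lemma}

\begin{proof}
The derivatives of $\ell g(w)$ are bounded, and $\mathrm dr/\mathrm dk=(v/r)(1+O(\ell^{-2}))$. So for $i+j\le2$,
\begin{equation}\label{eq:der}
\partial_k^i\partial_z^jH=(-\kappa_*/r)^i\,\theta^je^{-\theta d}\bigl(\alpha\ell g(w)+O(1)\bigr).
\end{equation}
Write
\[
\mathcal DH=\sum_{i<n}\frac{(n/i)H(k-1,\log i)-H(k-1,z)}{n-i}+h_{n-1}\bigl[H(k-1,z)-H(k,z)\bigr].
\]
The first term is a Riemann sum for $\mathcal JH(k-1,z)$. Since $\theta>2$, the integrand is Lipschitz in $s$ with constant $O(\ell e^{-\theta d})$, so the error is $O(e^{-\theta d}/r)$. Integrating \eqref{eq:der} in $z$ gives
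\[
s^{-1}\partial_kH(k,z+\log s)-\partial_kH(k,z)=e^{-\theta d}\bigl[(1-s^{\theta-1})\alpha\mu g(w)+O((1-s)/r)\bigr].
\]
Hence $\mathcal JH(k-1,z)=\mathcal JH(k,z)-e^{-\theta d}[\kappa_*\alpha\mu g+O(1/r)]$. Finally $h_{n-1}=z+\gamma+O(1/n)$. By Taylor's formula and \eqref{eq:der}, the second term is $-z\partial_kH+e^{-\theta d}[(\gamma+\kappa_*/2)\alpha\mu g+O(1/r)]$.
\end{proof}

Between $k$ and $k-1$ the weight $r^{-2}$ changes by a factor $1+O(r^{-2})$. So Lemmas~\ref{lem:test} and~\ref{lem:disc} give a large constant $r_*\ge r_0+1$ such that, with $\beta=\beta_0$,
\begin{equation}\label{eq:Dsuper}
\mathcal D(r^{-p}H_{\beta_0})\le0\qquad\text{for }p\in\{0,2\},\ d\ge r_*,\ n\ge r^{3/2}.
\end{equation}

\begin{proposition}\label{prop:tail}
There is $c_*\in(0,\infty)$ such that $\P(\Xi_n\ge x)=(c_*+o(1))xe^{-x}$ as $n,x\to\infty$ with $x\le y^{0.3}$.
\end{proposition}

\begin{proof}
We glue the travelling wave to the Airy profile and compare the result with \eqref{eq:rec}. Fix $\eta\in(0,\frac14)$, and let $\delta$ be a small absolute multiple of $\eta$. Choose $D$ so large that $(1+\eta)\omega(-D)>1$, and that $\omega\ge0.9$ and $|\omega'|\le\delta$ on $(-\infty,-D+3]$. In Steps 1 and 2 constants may depend on $\eta$ and $D$, and the operators are evaluated for large $r$, $d\ge-D$ and $n\ge r^{3/2}$.

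\step1
The operator $G\mapsto G''-(w-a)G$ maps $g'$, $wg$ and $w^2g$ to $g$, $2g'$ and $2g+4wg'$. So there is $g_1=\alpha_0g'+(b_1w+b_2w^2)g$ such that $g_1''-(w-a)g_1+\alpha_1R$ is a multiple of $g$. Put
\[
f_*=\alpha_1\ell g(w)+g_1(w)+\varrho(d).
\]
Since $\mathcal L$ kills affine functions, $\mathcal B\varrho=Q+O(\mu e^{-d/2})$. By \eqref{eq:B1}, \eqref{eq:B2} and Lemma~\ref{lem:disc}, there is an absolute constant $\beta_*$ such that for each fixed $\beta$
\[
e^{\theta d}\mathcal D[e^{-\theta d}f_*]=Q(d)+\mu\bigl[\alpha_1(\beta_*-\beta)g(w)+O\bigl(e^{-d/2}+(1+|w|)/\ell\bigr)\bigr].
\]
In the coordinates with $\beta=\beta_*\pm\eta$, define
\[
H_\pm=e^{-\theta d}\bigl[(1\pm\eta)f_*\pm\eta'\chi(w)\bigr].
\]
If $\eta'>0$ is small enough in terms of $\eta$, then \eqref{eq:B3} gives
\begin{equation}\label{eq:lin}
\pm\bigl(e^{\theta d}\mathcal DH_\pm-(1\pm\eta)Q(d)\bigr)\le\mu\,(Ce^{-d/2}-\eta'/5).
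\end{equation}
On $\{d\ge-D-1\}$ we have $\phi\asymp1+|d|$. Since $g_1(0)=\alpha_0$, on this set
\begin{equation}\label{eq:shape}
H_\pm=(1\pm\eta)\,\omega(d)\bigl(1+O((1+|d|)/\ell)\bigr),\qquad|H_\pm|\le Ce^{-2d}.
\end{equation}
Moreover $H_+>0$. For small $w$ this follows from \eqref{eq:shape}; for large $w$ the term $\eta'\chi$ dominates $g_1$ and $\varrho$; in between $\ell g$ dominates. Similarly $H_-<0$ for $d\ge r/2$.

\step2
We have $s^\theta\le\omega(d-\log s)/\omega(d)\le Cs^\theta(1+|\log s|)$ and $|\omega'|\le\theta\omega$. So \eqref{eq:shape} and convergence of Riemann sums give
\[
e^{\theta d}\mathcal QH_\pm=((1\pm\eta)^2+o(1))\,Q(d)\qquad\text{uniformly for }d\le\sqrt\ell .
\]
For $d\ge\sqrt\ell$, both $e^{\theta d}\mathcal QH_\pm$ and $Q(d)$ are $O(e^{-d})=o(\mu)$. With \eqref{eq:lin}, for large $r$,
\begin{equation}\label{eq:subsuper}
\pm e^{\theta d}(\mathcal DH_\pm-\mathcal QH_\pm)\le-\tfrac\eta2Q(d)+\mu\,(Ce^{-d/2}-\eta'/6)\le0 .
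\end{equation}
Indeed the bracket is negative outside a compact range of $d$, and on that range $Q$ is bounded below while $\mu\to0$.

\step3
Fix a large $k_0$, and then a large $k_1$. We show by induction on $k\ge k_0$ that
\[
P_{k+k_1}(n)\le H_+(k,\log n)\qquad\text{whenever }d\ge-D-1 .
\]
The left side vanishes for $n\le k+k_1$. This covers $k=k_0$, and also $n<r^{3/2}$. The claim is trivial if $H_+(k,\log n)\ge1$, which covers $d\le-D$. In the remaining case, the $d$-coordinates of both children are at least $d-o(1)$, and that of the smaller child is at least $d+\frac12$. By \eqref{eq:shape} and the strict monotonicity of $\omega$, the smaller child has $H_+\le1$. Now if $0\le p\le H$, $0\le p'\le H'\le1$ and $p\le1$, then $p\oplus p'\le H\oplus H'$. So \eqref{eq:rec} and \eqref{eq:subsuper} complete the induction.

\step4
Let $\underline P_k(n)$ be the positive part of $H_-$ evaluated at the coordinates $(r,d\vee(-D))$. Then $\underline P_k\le1-\eta/2$. We show by induction that $P_{k-k_0}\ge\underline P_k$ for $k\ge k_0$. The case $k=k_0$ holds since $P_0=1$. As $P_k(n)$ is nondecreasing in $n$, it suffices to treat $d\ge-D-1$, and we may assume $\underline P_k(n)>0$. Then $n\ge e^{r/2}$.

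For $d\ge-D+1$, use \eqref{eq:subsuper} and the monotonicity of $\oplus$ on $(-\infty,1]^2$. For $|d+D|\le1$, let $p$ and $p'$ be the values of $\underline P_{k-1}$ at the larger child, of size $i$, and at the smaller child. Then
\[
p\oplus p'-\underline P_k(n)=(p-\underline P_k(n))+p'(1-p).
\]
For large $r$, the derivatives of $H_-$ in $r$ and $d$ are at most $2\delta$ in absolute value when $d\in[-D,-D+3]$. So the first term is at least $-C\delta(1/r+\log(n/i))$. The second term is nonnegative, and is at least $\eta/4$ if $i\le2n/3$. Summing against $h_{n-1}q(n,\cdot)$ gives at least $c\eta-C\delta\ge0$, with absolute $c$ and $C$. This completes the induction.

\step5
Take $k=m(y;x)+O(1)$ in Steps 3 and 4. By \eqref{eq:start}, $\theta d=x-\theta(\beta_*\pm\eta)+o(1)$, and $d=o(\ell)$. By \eqref{eq:shape} and Lemma~\ref{lem:wave}, $\P(\Xi_n\ge x)$ lies between the two quantities
\[
(1\pm\eta+o(1))\,(\alpha_1/\theta)\,e^{\theta(\beta_*\pm\eta)}xe^{-x}.
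\]
Letting $\eta\to0$ proves the proposition with $c_*=\alpha_1e^{\theta\beta_*}/\theta$.
\end{proof}

\begin{corollary}\label{cor:two}
For large $n$, all $n'>n$ and $1\le x\le y^{0.3}$,
\[
\P(\Xi_n\ge x,\ \Xi_{n'}\ge x)\le Cxe^{-x}\bigl(1/x+1/\Lambda(y,y')\bigr)^{0.9}.
\]
\end{corollary}

\begin{proof}
Put $\delta=1/x+1/\Lambda$. By Proposition~\ref{prop:tail} we may assume that $\delta$ is small. Apply Lemma~\ref{lem:transfer} to $n$ and to $n'$ with $\lambda=0.1\log(1/\delta)\le0.1\log x$. Then apply Proposition~\ref{prop:two} at the levels $y+3$ and $y'+3$. The probability is at most $Cn^{-2}+Cxe^{-x}(e^{-c\lambda^2}+e^\lambda\delta)$, which gives the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Conditioning at an early time}
The intervals $\mathcal Y_t=[t^{2.1},t^{2.4}]$, $t\in\T$, cover a half-line. For large $t$, a regular fragment has $0\le X_I\le t$. Since $X_I/v=t+V_I/\kappa_*$, we have
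\begin{equation}\label{eq:shift}
m(y;x)=yt+m(z;x+V_I)+o(y)\qquad(t\to\infty),
\end{equation}
uniformly for regular $I$, $y\ge t^{2.1}$, $|x|\le t$ and $|z-y+X_I|\le1/t$. Let $\dep_n(I)$ be the depth in $\DTCS(n)$ of the clade formed by the labels in $I$.

\begin{lemma}\label{lem:early}
Almost surely, for all large $t\in\T$ and all $y\in[t^{2.1},t^3]$:

\textup{(a)} if $y=\log n$ and $I$ is regular, then $|\log N_n(I)-y+X_I|\le1/t$ and $|\dep_n(I)-yt|\le2yt^{-0.01}$;

\textup{(b)} the supremum of $F_u(y)$ over $u$ outside the regular fragments is less than $m(y;-\log y)$.
\end{lemma}

\begin{proof}
(a) The first bound holds on $G_n$. For the second, the splits of the clade of label $1$ form a counting process. Its intensity lies in $[y-2t,y+1]$ as long as the clade has at least $ne^{-2t}$ labels. On the event that this holds at time $t$, the depth at time $t$ is a standard Poisson process evaluated at a point of $[yt-2t^2,yt+t]$. The probability that this event occurs and the depth differs from $yt$ by more than $yt^{-0.01}$ is at most $2\exp(-ct^{1.08})$. By exchangeability, the expected number of such clades at time $t$ is at most $2\exp(2t-ct^{1.08})$. Take a union bound over $O(t^3)$ values of $n$ whose logarithms are spaced by at most $1$, and use that $\dep_n(I)$ is nondecreasing in $n$.

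(b) Let $y$ be an integer. We have $m(y;-2\log y)-yt\ge m(r)$ with $r=y-vt-(2/\theta)\log y-C$. By \eqref{eq:one}, the supremum of $F_u(y)$ over a non-regular fragment $I$ reaches $m(y;-2\log y)$ with conditional probability at most $Cy^2V_Ie^{-V_I}$. By Lemma~\ref{lem:mart}, the sum over $I$, $y$ and $t$ has finite mean. Monotonicity of $F_u$ extends the bound to real $y$.
\end{proof}

Let $\Omega_t\in\G_t$ be the event in (a). Let $\Xi_n(I)$ be the analogue of $\Xi_{N_n(I)}$ for the subtree spanned by the labels in $I$. Given $\G_t$, these sequences are independent over $I$ and distributed as $(\Xi_{N_n(I)})_n$. By \eqref{eq:shift} there are numbers $e_t\to0$ such that on $\Omega_t$, for regular $I$, $y\in[t^{2.1},t^3]$ and $|x|\le t$,
\begin{equation}\label{eq:reduce}
\begin{aligned}
\Xi_n(I)\ge x+V_I+e_t\ &\Longrightarrow\ \text{a label in $I$ has depth at least }m(y;x)\\
&\Longrightarrow\ \Xi_n(I)\ge x+V_I-e_t .
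\end{aligned}
\end{equation}
All thresholds for $\Xi_n(I)$ below are at most $2t^{0.55}\le(\log N_n(I))^{0.3}$, as Section~\ref{sec:tail} requires.

\subsection{The upper envelope}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}, convergent case]
Replacing $\varphi$ by $\min(\varphi,\log y)$, we may assume $1\le\varphi(y)\le\log y$ for large $y$. We first show that almost surely
\begin{equation}\label{eq:Fupper}
F(y)<m(y;\varphi(y))\quad\text{for all large }y .
\end{equation}
For $T=2^j$ choose $t\in\T$ with $T\in\mathcal Y_t$, and put $K=\varphi(T)\le2.4\log t$. Let $E_T$ be the event that $\sup_{u\in I}F_u(y)\ge m(y;K)$ for some regular $I$ and some $y\in[T,2T]$. By \eqref{eq:shift}, the copy of $F$ inside $I$ then exceeds $m(z;K+V_I-1)$ at some $z\in[T/2,2T]$. On $\{\min_IV_I\ge0.45\log t\}$, Proposition~\ref{prop:max} gives
\[
\P(E_T\mid\G_t)\le CT^{1/6}e^{-\varphi(T)}Z_t .
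\]
The numbers $T^{1/6}e^{-\varphi(T)}$ are summable over $j$. Intersect $E_T$ with $\{\min_IV_I\ge0.45\log t,\ Z_t\le\zeta\}$, apply the Borel--Cantelli lemma, and let $\zeta\to\infty$. With Lemmas~\ref{lem:mart} and~\ref{lem:early}(b), this proves \eqref{eq:Fupper}.

Let $\nu$ be the first $n\ge n_0$ with $\Xi_n\ge\varphi(y)$. The event $\{\nu=n\}$ is determined by $\DTCS(n)$. Apply Lemma~\ref{lem:transfer} on it, with a constant $\lambda$ such that $e^{-c\lambda^2}\le\frac12$, and sum over $n$:
\[
\tfrac12\P(\nu<\infty)\le\P\bigl(\exists n\ge n_0:\ G_n\text{ fails or }F(y+3)\ge m(y+3;\varphi(y)-C)\bigr).
\]
The right side tends to $0$ as $n_0\to\infty$, by \eqref{eq:Fupper} for the function $\varphi(\cdot-3)-C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}, divergent case]
Let $B$ be a large constant. Put $y_j=(Bj)^6$, $n_j=\lfloor e^{y_j}\rfloor$ and $K_j=\varphi(y_j)_+$. The substitution $y=s^6$ shows that $\sum_je^{-K_j}=\infty$. For $t\in\T$ let
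\[
\mathcal N_t=\{j:\log n_j\in\mathcal Y_t,\ K_j\le\log y_j\},\qquad\Sigma_t=\sum_{j\in\mathcal N_t}e^{-K_j}.
\]
Then $|\mathcal N_t|\le t^{0.4}$, and $\sum_t\Sigma_t=\infty$ because $\sum_j1/y_j<\infty$.

Condition on $\G_t$ and work on $\Omega_t$. For a central $I$ and $j\in\mathcal N_t$, let $A_j=\{\Xi_{n_j}(I)\ge K_j+V_I+1\}$. By Proposition~\ref{prop:tail}, its conditional probability is $p_j\asymp V_Ie^{-V_I-K_j}$. For $j<j'$,
\[
\Lambda\bigl(\log N_{n_j}(I),\log N_{n_{j'}}(I)\bigr)\ge c(Bj)^2(1-j/j')^2\ge c\min\bigl(B^2(j'-j)^2,\,t^{0.7}\bigr).
\]
Corollary~\ref{cor:two}, with the smaller of the two thresholds, gives
\[
\P(A_j\cap A_{j'}\mid\G_t)\le C(p_j+p_{j'})\bigl(t^{-0.405}+(B|j'-j|)^{-1.8}\bigr).
\]
For large $B$ and $t$, the sum over all pairs is at most $\frac12\sum_jp_j$. By Bonferroni's inequality, some $A_j$ occurs with conditional probability at least $c\Sigma_tV_Ie^{-V_I}$. Let $E_t$ be the event that $\Xi_{n_j}\ge K_j$ for some $j\in\mathcal N_t$. By \eqref{eq:reduce} and independence over $I$,
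\[
\P(E_t\mid\G_t)\ge1-\exp(-c\Sigma_tZ_t^\circ)\quad\text{on }\Omega_t .
\]
Since $Z_t^\circ\to Z>0$, these conditional probabilities have an infinite sum almost surely.

Let $E_t'$ be $E_t$ intersected with the event that the labels up to $\exp(t^{2.4})$ are separated by time $t^3$. Then $E_t'\in\G_{t^3}$, and $\sum_t\P(E_t\setminus E_t')<\infty$ by \eqref{eq:isolate}. We have $t_{i+9}\ge t_i^3$ for large $i$. So L\'evy's conditional Borel--Cantelli lemma applies along each residue class of $i$ modulo $9$. Almost surely the sum diverges along one of these classes, and infinitely many $E_t$ occur. As $K_j\ge\varphi(\log n_j)$, this finishes the proof.
\end{proof}

\subsection{The lower envelope}
We begin with a rough bound. We then use it to show that a large height persists over almost a full window.

\begin{lemma}\label{lem:rough}
Almost surely, $\liminf_n(\Xi_n+\log\log\log n)>-\infty$.
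\end{lemma}

\begin{proof}
Fix $\zeta'>\zeta>0$. Put $n_j=\lceil e^j\rceil$, define $K_j$ by $c_*\zeta e^{K_j}=\log j$, and choose $t\in\T$ with $\log n_j\in\mathcal Y_t$. Apply \eqref{eq:reduce} and Proposition~\ref{prop:tail} to the central fragments. On $\Omega_t\cap\{Z_t^\circ\ge\zeta'\}$ this gives
\begin{equation}\label{eq:lowtail}
\P(\Xi_{n_j}<-K_j\mid\G_t)\le\exp\bigl(-(c_*-o(1))e^{K_j}\zeta'\bigr)=j^{-\zeta'/\zeta+o(1)}.
\end{equation}
So almost surely on $\{Z>\zeta'\}$, $\Xi_{n_j}\ge-K_j$ for large $j$. Since $L_n^*$ is nondecreasing, $\Xi_n\ge-K_j-C$ for $n_j\le n\le n_{j+1}$. Let $\zeta'\to0$.
\end{proof}

\begin{proposition}\label{prop:persist}
Fix $\varepsilon\in(0,0.1)$. As $n,x\to\infty$ with $x\le y^{0.3}$,
\[
\P\bigl(\Xi_{n'}\ge x-\varepsilon\text{ for all $n'$ with }y\le y'\le y+y^{5/6-2\varepsilon}\bigr)\ge(c_*-o(1))xe^{-x}.
\]
\end{proposition}

\begin{proof}
Put $k=\lceil m(y;x)\rceil$, $\rho_1=y/\sqrt{\log y}$ and $\rho_2=y^{1-\varepsilon}$. Let $C_2$ be a large constant. Call a clade of $\DTCS(n)$ with depth $j$ and size $e^z$ a \emph{witness} if
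\[
\rho_2\le z\le2\rho_1,\qquad j+m(z)\ge k-C_2\rho_1 .
\]

\step1
We show that a witness exists with probability at least $(c_*-o(1))xe^{-x}$. Take $\beta=\beta_0$ and $H=H_{\beta_0}$. Given a target $k'$, explore the tree by generations, assigning the point $(k'-j,z)$ to a clade of depth $j$ and size $e^z$. Freeze the clade if $d\le r_*$. Otherwise, discard it if its size is below $r^{3/2}$. By \eqref{eq:Dsuper}, for $p\in\{0,2\}$ the sum of $r^{-p}H$ over the frozen and the current clades is a supermartingale. A frozen clade has $d\ge r_*-1$, and hence $H\ge c$.

First use the target $k^+=\lceil m(y;x+(\log y)^{1/4})\rceil$, up to generation $j_1=\lceil k-m_\beta(\rho_1)\rceil$. With $p=0$ the initial value is $o(xe^{-x})$. This bounds both the probability of a freezing and the expected sum of $H$ over the current clades in generation $j_1$.

Now change the target to $k$. This lowers $r$ and $d$ by $O((\log y)^{3/4})$. A current clade whose new $d$ is at most $r_*$ is a witness. For the other current clades $H$ is multiplied by at most $y^{o(1)}$, because $f_{\beta_0}$ is Lipschitz and at least $\frac12$. Continue the exploration from these clades. With $p=2$, the probability of a freezing at $r\le2\rho_2$ is at most
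\[
y^{o(1)}(\rho_2/\rho_1)^2xe^{-x}=o(xe^{-x}).
\]
A clade frozen at $r>2\rho_2$ in this second stage is a witness.

If a leaf has depth at least $k$, its ancestor at depth $j$ has more than $k-j$ labels. These ancestors are discarded in neither stage. Since $k-j$ eventually falls below $m_\beta(r_*)$, one of them reaches $d\le r_*$. The claim now follows from Proposition~\ref{prop:tail}.

\step2
Condition on the existence of a witness. Select one of least depth $j$, breaking ties by the least label. Let $e^z$ be its size, $t$ its birth time and $I$ its fragment at that time. Put $s=y^{5/6}$. We claim that the following hold with conditional probability $1-o(1)$.
\begin{enumerate}
\item[(a)] $G_{n'}$ holds for all $n'\ge n$, $t\le4y$, and $F(y-s)\le m(y-s;x)+y\log y$.
\item[(b)] For every $n'$ in the statement, with $\xi=y'-y$, the subtree of $\DTCS(n')$ spanned by the labels in $I$ has height at least $m(z+\xi)-o(y)$.
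\item[(c)] $F(y-s)\ge j-st+m(z-s)-2y\log y$.
\item[(d)] For every $n'$ in the statement, $\dep_{n'}(I)\ge j+t\xi-o(y)$.
\end{enumerate}
The unconditional probability that (a) fails is $o(xe^{-x})$, by \eqref{eq:isolate} and \eqref{eq:one}. On (a), every fragment $J\supset I$ has $\log N_{n'}(J)=y'-X_J+O(y^{-2})$.

The event that a given label set is the selected witness does not depend on what happens inside its fragment after its birth. By the branching property at that birth time, $I$ contains a fresh copy of the system. Lemma~\ref{lem:rough} for this copy gives (b), since $\rho_1\log\log y=o(y)$.

For (c), apply Lemmas~\ref{lem:rough} and~\ref{lem:transfer} to the copy, with sample size $\lfloor e^{z-s-4}\rfloor$ and $\lambda=\log\log y$. With probability $1-o(1)$, its maximal area at level $z-s-1\le y-s-X_I$ is at least $m(z-s)-y$. The witness is a function of $\DTCS(n)$, and $j=O(y^2)$ when it is selected as in Step~1; in any case $j\le k^+$ outside an event of probability $o(xe^{-x})$, by Proposition~\ref{prop:tail} and Lemma~\ref{lem:transfer} with \eqref{eq:one}. So the $E_{\mathsf C}$ of its $j$ strict ancestors sum to at least $j-y\log y$ with probability $1-o(1)$. By \eqref{eq:clock}, the area at level $y-s$ accumulated up to time $t$ is then at least $j-y\log y-(s+3)t$. This gives (c).

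For (d), fix $n'$. Along the lineage of the witness, the splits seen in $[n']$ but not in $[n]$ occur with intensity $h_{N_{n'}-1}-h_{N_n-1}$, where $N_{n'}$ and $N_n$ are the current clade sizes. The transition rates of the partition of $[n]$ do not depend on the other labels. So this intensity is unchanged when we condition on the whole evolution of the partition of $[n]$, which determines the witness and $t$. On (a) the intensity is $\xi+O(y^{-2})$ up to time $t$, and $t\xi\le4y^{11/6}$. A standard Poisson process stays within $y^{0.95}$ of its mean on $[0,5y^{11/6}]$, except with probability $O(\exp(-y^{0.05}))$. A union bound over $O(y)$ values of $\xi$ spaced by at most $y^{-1/6}$, and monotonicity in $n'$, give (d).

\step3
For $|\xi|\le s$ put
\[
\Delta(\xi)=m(y+\xi;x)-m(y;x)-m(z+\xi)+m(z)-t\xi .
\]
Then $\Delta(0)=0$ and $|\Delta''|\le C\rho_2^{-2/3}$. By (a), (c) and the definition of a witness, $\Delta(-s)\ge-4y\log y$. Hence
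\[
\Delta'(0)\le4y\log y/s+Cs\rho_2^{-2/3}\le y^{1/6+\varepsilon},
\]
and so $\Delta(\xi)\le o(y)$ uniformly for $0\le\xi\le y^{5/6-2\varepsilon}$. By (b) and (d),
\[
L_{n'}^*\ge j+t\xi+m(z+\xi)-o(y)\ge m(y';x)-\Delta(\xi)-o(y)\ge m(y';x-\varepsilon).\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
\emph{Lower bound.} Fix $\alpha\in(1,6)$ and $\zeta'>\zeta>0$. Let $\varepsilon>0$ be small enough that $1-1/\alpha<5/6-2\varepsilon$. Repeat the proof of Lemma~\ref{lem:rough} with $n_j=\lceil\exp(j^\alpha)\rceil$ and the same $K_j$. In each central fragment use Proposition~\ref{prop:persist}, with sample size $N_{n_j}(I)$ and $x=V_I-K_j+e_t$. On $\Omega_t$ its window contains $N_n(I)$ for all $n\in[n_j,n_{j+1}]$. So the bound \eqref{eq:lowtail} holds for the event
\[
\Bigl\{\min_{n_j\le n\le n_{j+1}}\Xi_n<-K_j-\varepsilon\Bigr\}.
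\]
For these $n$ we have $K_j=\log\log\log n-\log(\alpha c_*\zeta)+o(1)$. Hence the lower limit in (ii) is at least $\log(\alpha c_*\zeta)-\varepsilon$, almost surely on $\{Z>\zeta'\}$. Letting the parameters range over the rationals gives the lower bound $\log(6c_*Z)$.

\smallskip\noindent\emph{Upper bound.} Fix $\alpha>6$ and $\zeta>0$. For $t\in\T$ put $T=t^{2.1}$, $J=\lfloor T^{1/\alpha}\rfloor$ and $n_j=\lceil\exp(T+jT/J)\rceil$ for $1\le j\le J$. Define $K$ by $c_*\zeta e^K=\log J$. Let $A_j(I)=\{\Xi_{n_j}(I)\ge V_I-K\}$, and let $B_j$ be the event that $A_j(I)$ occurs for no regular $I$.

Almost surely, for large $t$, the event $\Omega_t$ holds and $\min_IV_I\ge0.45\log t$, while $e^K=O(\log t)$. By Proposition~\ref{prop:tail}, $\P(A_j(I)\mid\G_t)=(c_*+o(1))e^KV_Ie^{-V_I}$, and this tends to $0$ uniformly. Therefore
\[
\P(B_j\mid\G_t)=J^{-Z/\zeta+o(1)}\qquad\text{uniformly in }j .
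\]
For $j\ne j'$, the value of $\Lambda$ in each regular fragment is at least $cT^{1/3-2/\alpha}$. Corollary~\ref{cor:two} and Lemma~\ref{lem:mart} give
\[
\sum_{I\text{ regular}}\P(A_j(I)\cap A_{j'}(I)\mid\G_t)\le Ce^K\bigl(t^{0.055}W_t+T^{-0.9(1/3-2/\alpha)}Z_t\bigr)\longrightarrow0 .
\]
For $p,p'\le\frac12$ and $p''\ge0$ we have $1-p-p'+p''\le(1-p)(1-p')(1+4p'')$. By independence over $I$,
\[
\P(B_j\cap B_{j'}\mid\G_t)\le(1+o(1))\,\P(B_j\mid\G_t)\,\P(B_{j'}\mid\G_t).
\]
On $\{Z<\zeta\}$ we have $\sum_j\P(B_j\mid\G_t)\to\infty$. The second moment inequality then gives $\P(\bigcup_jB_j\mid\G_t)\to1$ almost surely on this event. Hence $\P(\{Z<\zeta\}\setminus\bigcup_jB_j)\to0$. So almost surely on $\{Z<\zeta\}$, some $B_j$ occurs for infinitely many $t$.

Suppose that $B_j$ occurs and $\Xi_{n_j}\ge-K+e_t$, and put $y=\log n_j$. By \eqref{eq:reduce} the deepest label lies outside the regular fragments. Lemma~\ref{lem:early}(b) then gives $F^*_{n_j}<m(y+3;-\log y)$. By Lemma~\ref{lem:transfer} with $\lambda=\frac12\log y$, this inequality and $\Xi_{n_j}\ge-K+e_t$ hold together with probability at most $Ce^{-c(\log t)^2}$. This is summable over $j\le J$ and $t\in\T$.

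Thus almost surely on $\{Z<\zeta\}$, for infinitely many $t$ there is $j$ with
\[
\Xi_{n_j}<-K+e_t=-\log\log\log n_j+\log(\alpha c_*\zeta)+o(1).
\]
Letting $\alpha\downarrow6$ and $\zeta\downarrow Z$ along the rationals completes the proof.
\end{proof}

\end{document}
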